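\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em,itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}

\title[The Samuel--Buchsbaum Theorem]{On the Samuel--Buchsbaum Theorem for Non-Noetherian Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Samuel and Buchsbaum proved that power series rings over a Noetherian regular unique factorization domain are again UFDs. We study this theorem without the Noetherian hypothesis. We prove that $A[[x_1,\ldots,x_n]]$ is a UFD whenever $A$ is a UFD that is regular in codimension two and in which ideals generated by two coprime elements are unmixed. This covers every UFD that is a flat direct limit of Noetherian regular rings, and so extends the recent solution of Landweber's problem. We also prove that regularity alone is not enough: there is a coherent local UFD $A$ of weak global dimension two, an ascending union of regular local rings, such that $A[[t]]$ is not a UFD. Its Krull dimension is three, the least possible.
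\end{abstract}

\maketitle

\section{Introduction}

When is the ring of formal power series over a unique factorization
domain (UFD) again a UFD? Krull \cite{Krull} doubted that it always
is, and Samuel \cite{Samuel} found the first counterexample. The
principal positive result is due to Samuel \cite{Samuel} and
Buchsbaum \cite{Buchsbaum}: if $A$ is a Noetherian regular UFD, then
so is $A[[x_1,\ldots,x_n]]$. By the Danilov--Samuel theorem
\cite{Lipman}, unique factorization is already preserved when the
Noetherian UFD $A$ satisfies Serre's conditions $(R_2)$ and $(S_3)$.
See \cite{ParanQ,Tran} for recent work on the Noetherian case.

For other rings, even the first examples are difficult. Landweber
\cite{Landweber} asked in 1974 whether $A[[t]]$ is a UFD when $A$ is a
polynomial ring in infinitely many variables over a Noetherian regular
UFD. Jones and Paran \cite{JP} proved this in 2026, using retractions
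of $A$ onto Noetherian subrings. Bayart's question \cite{Bayart},
whether unique factorization in one variable implies it in two, was
studied without chain conditions by Paran \cite{Paran}. In this paper
we ask whether the Samuel--Buchsbaum theorem itself holds for
non-Noetherian rings.

Two notions of regularity are in use for such rings, and we impose
both. We call a ring \emph{regular} if
\begin{enumerate}
\item every finitely generated ideal has a finite resolution by
finitely generated projective modules, that is, the ring is coherent
and regular in the sense of Bertin (see \cite{Glaz});
\item it is a direct limit of Noetherian regular rings.
\end{enumerate}
We call a UFD $A$ \emph{unmixed} if, for all coprime $u,v\in A$ and
all $s\in A$, every prime minimal over $(u,v):s$ has height two.
For Noetherian UFDs, these are ordinary regularity and $(S_3)$.

\begin{theorem}\label{thm:main}
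Let $A$ be an unmixed UFD such that $A_P$ is regular for every prime
$P$ of height two. Then $A[[x_1,\ldots,x_n]]$ is a UFD for every $n$.
In particular, the conclusion holds for every regular UFD of Krull
dimension at most two, and for every UFD that is a direct limit of
Noetherian regular rings with flat transition maps.
\end{theorem}

The last class contains Landweber's rings and all their
localizations. It also contains the group algebra $k[G]$ over a field
$k$ of any torsion-free abelian group whose subgroups of rank one are
cyclic \cite{GP}, and hence Gilmer's non-Noetherian UFDs of finite
dimension \cite{Gilmer}. The method of \cite{JP} does not reach the
latter rings, because a domain has no retraction onto a proper
subring over which it is algebraic. The theorem also answers Bayart's
question for all the rings it covers.

A Noetherian regular UFD is automatically unmixed. In general this is
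false, and the Samuel--Buchsbaum theorem can then fail.

\begin{theorem}\label{thm:example}
For every field $k$ there is a regular local UFD $A$ with
$k[u,v]\subset A\subset k[[u,v]]$ and maximal ideal $(u,v)$, of Krull
dimension three and weak global dimension two, such that
\[
 u^2-uvt+t^3
\]
is irreducible but not prime in $A[[t]]$.
\end{theorem}

We do not obtain a necessary and sufficient condition on a regular
UFD, and we do not know whether (ii) is needed in
Theorem~\ref{thm:main}.

Section~2 reduces Theorem~\ref{thm:main} to a statement about two
series in one variable. Section~3 proves this statement by means of
an estimate that is uniform over all two-dimensional Noetherian
regular local rings. The ring of Theorem~\ref{thm:example} is
constructed in Section~4.

\section{Preliminaries}
\label{sec:prelim}

Rings are assumed commutative and unital. The coefficient of
$\xx^\gamma$ in a series $f$ in $\xx=(x_1,\ldots,x_n)$ is denoted by
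$f_\gamma$. We order $\N^n$ lexicographically, beginning with the
first coordinate. The \emph{leading term} of a nonzero series is its
nonzero term of least exponent.

In this section $A$ is a UFD that is not a field, and $K=\Frac(A)$.
For a prime element $p$ of $A$, put $V_p=A_{(p)}$. Each
$V_p[[\xx]]$ is a Noetherian regular local ring, hence a UFD, and
\begin{equation}\label{eq:intersection}
 A[[\xx]]=\bigcap_pV_p[[\xx]]\quad\text{inside }K[[\xx]].
\end{equation}
A \emph{uniform gcd} of nonzero series $f,g\in A[[\xx]]$ is a series
in $A[[\xx]]$ that is a gcd of $f,g$ in $V_p[[\xx]]$ for every $p$.

\begin{lemma}\label{lem:ufd}
If any two nonzero elements of $A[[\xx]]$ have a uniform gcd, then
$A[[\xx]]$ is a UFD.
\end{lemma}

\begin{proof}
By \eqref{eq:intersection}, a uniform gcd is a gcd in $A[[\xx]]$.
Leading terms are multiplicative, and the leading term of a nonunit
is a nonunit of the UFD $A[\xx]$. Hence $A[[\xx]]$ is atomic. An
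atomic domain with gcds is a UFD.
\end{proof}

The next two lemmas reduce the existence of uniform gcds to one
variable. They adapt \cite[Lemmas~2.3 and~2.4]{Paran} to all primes at
once, and to series whose constant term may vanish. For positive
integers $N_1,\ldots,N_{n-1}$, let $\sigma$ be the composite of the
substitutions
\[
 x_1=x_2^{N_1},\quad x_2=x_3^{N_2},\quad\ldots,\quad
 x_{n-1}=x_n^{N_{n-1}},\quad x_n=t,
\]
and write $\sigma(\xx^\gamma)=t^{w(\gamma)}$. If every $N_i$ exceeds
the total degree of $\gamma$, then
\begin{equation}\label{eq:weight}
 w(\beta)>w(\gamma)\quad\text{for all }\beta>\gamma.
\end{equation}

\begin{lemma}\label{lem:substitution}
Let $f,g\in A[[\xx]]$ be nonzero, and let $a_p$ be their gcd in
$V_p[[\xx]]$. One can choose all the $N_i$ larger than any given
bound so that, for every $p$, the series $\sigma(f/a_p)$ and
$\sigma(g/a_p)$ have no common prime factor in $V_p[[t]]$ other
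than $t$.
\end{lemma}

\begin{proof}
Take all $N_i$ so large that \eqref{eq:weight} holds for the leading
exponents of $f$ and $g$. Then $\sigma(f),\sigma(g)\ne0$. If $p$ does
not divide the leading coefficient of $f$, then $\sigma(f)$ is a
power of $t$ times a unit of $V_p[[t]]$. So only finitely many primes
$p$ need attention, and we choose $N_1,N_2,\ldots$ in turn.

It suffices to show that coprime series
$F,G\in V_p[[x_i,\ldots,x_n]]$ have no common prime factor other than
$x_{i+1}$ after the substitution $x_i=x_{i+1}^N$, for all but
finitely many $N$. A common prime factor $q$ gives a prime
$(x_i-x_{i+1}^N,q)$ of height two that contains $F$ and $G$. It is
one of the finitely many minimal primes of $(F,G)$. If it occurs for
two values of $N$, then it contains $x_{i+1}$, and $q$ is an
associate of $x_{i+1}$.
\end{proof}

\begin{lemma}\label{lem:variables}
If any two nonzero elements of $A[[t]]$ have a uniform gcd, then the
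same holds in $A[[\xx]]$.
\end{lemma}

\begin{proof}
Let $f,g,a_p$ be as in Lemma~\ref{lem:substitution}. The ring
$K[[\xx]]$ is the completion of $V_p[[\xx]]_{(\xx)}$, so it is flat
over $V_p[[\xx]]$. Hence each $a_p$ is a gcd of $f,g$ in $K[[\xx]]$.
The $a_p$ are therefore associated in $K[[\xx]]$, and have a common
leading exponent $\alpha$. The leading coefficient of $a_p$ is a unit
of $V_p$ for almost all $p$. After scaling, we may thus assume that
all $a_p$ have the same leading term $d\xx^\alpha$, with $d\in A$.

We make the $a_p$ equal by transfinite induction on the exponent.
Suppose that their coefficients before $\gamma>\alpha$ do not depend
on $p$. For primes $p,q$ we have $a_p-a_q=(\lambda-1)a_q$ with
$\lambda\in K[[\xx]]$, so this difference is zero or has leading
exponent in $\alpha+\N^n$. If $\gamma\notin\alpha+\N^n$, the
coefficients at $\gamma$ therefore agree already.

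Let $\gamma\in\alpha+\N^n$. Choose $\sigma$ as in
Lemma~\ref{lem:substitution}, with every $N_i$ larger than the total
degree of $\gamma$. Put $m=w(\gamma)-w(\alpha)$ and
$\sigma(a_p)=t^{w(\alpha)}a_p'$. By \eqref{eq:weight}, $a'_p$ has
constant term $d$, and
\[
 a_p'-(a_p)_\gamma t^m\pmod{t^{m+1}}
\]
does not depend on $p$. Divide a uniform gcd of
$\sigma(f),\sigma(g)$ by a power of $t$ and by a unit of $A$. We
obtain $h\in A[[t]]$ with $h=\lambda_pa_p'$ for all $p$, where
$\lambda_p\in1+tV_p[[t]]$. The class of $\lambda_p$ modulo $t^m$ does
not depend on $p$. Comparing coefficients of $t^m$, we see that
$(a_p)_\gamma+d(\lambda_p)_m$ does not depend on $p$ either. So
multiplication of $a_p$ by the unit
$1+(\lambda_p)_m\xx^{\gamma-\alpha}$ makes the coefficients at
$\gamma$ agree, and changes no earlier coefficient.

A given monomial is divisible by only finitely many of the monomials
$\xx^{\gamma-\alpha}$, so the products of these units converge at
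limit stages and at the end. The common value of the corrected $a_p$
lies in $A[[\xx]]$ by \eqref{eq:intersection}.
\end{proof}

In one variable, the problem has the following normal form.

\begin{lemma}\label{lem:normal}
Suppose that $A$ has the following property. Whenever $u,v,d\in A$
are nonzero, $u,v$ are coprime, and $f,g\in A[[t]]$ satisfy
\begin{equation}\label{eq:pair}
 f_0=du,\quad g_0=dv,\quad f/g\in A[1/v][[t]],\quad
 g/f\in A[1/u][[t]],
\end{equation}
there is $b\in A[[t]]$ with $b_0=u$ that is associated to $f/g$ in
$A[1/v][[t]]$. Then any two nonzero elements of $A[[t]]$ have a
uniform gcd.
\end{lemma}

\begin{proof}
Let $f,h\in A[[t]]$ be nonzero. After removing a common power of $t$,
we may assume that $f_0\ne0$, and clearly also that $f_0$ is not a
unit. Let $D$ be the localization of $A$ at the elements coprime to
$f_0$. It is a principal ideal domain, so $D[[t]]$ is a UFD of
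dimension two. Let $a$ be a gcd of $f,h$ in $D[[t]]$. Every prime
containing $f/a$ and $h/a$ is maximal, and so contains $t$. Hence
\[
 \lambda f+\mu h=t^Na
\]
for some $N$ and some $\lambda,\mu\in D[[t]]$. In particular, $a$ is
a gcd of $f,h$ in $V_p[[t]]$ for each $p\mid f_0$.

Truncate $\lambda,\mu$ modulo $t^{N+1}$ and clear denominators. This
gives $\lambda',\mu'\in A[t]$ such that
$g=t^{-N}(\lambda'f+\mu'h)$ lies in $A[[t]]$ and is associated to $a$
in $D[[t]]$. The pairs $f,h$ and $f,g$ have the same gcd in every
$V_p[[t]]$: it is $g$ if $p\mid f_0$, and $1$ otherwise.

Put $d=\gcd(f_0,g_0)$, $f_0=du$ and $g_0=dv$. As $g\mid f$ in
$D[[t]]$, the element $v$ is coprime to $f_0$. Thus $g\mid f$ in
$V_p[[t]]$ whenever $p\nmid v$, and $f\mid g$ in $V_p[[t]]$ whenever
$p\nmid u$. So \eqref{eq:pair} holds. Let $b$ be as in the
hypothesis. In $V_p[[t]]$, the series $f/b$ is associated to $g$ if
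$p\nmid v$, and is a unit if $p\mid v$. It is a uniform gcd.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

The series in \eqref{eq:pair} have infinitely many coefficients, and
only their truncations can be brought down to a Noetherian ring. This
ring changes with the order of truncation. We therefore need an
estimate that does not depend on the ring. As in Faltings' use of
normalized lengths \cite{Faltings}, all lengths will be measured
against the length of a fixed quotient.

The first three lemmas share the following setting. Let $R$ be a
Noetherian regular local ring of dimension two, let $u,v$ be a system
of parameters, and put $e=\ell(R/(u,v))$, where $\ell$ denotes
length. Fix positive integers $n,L$, and put
\[
 r=n+1,\qquad M=Lr+1,\qquad H_L=1+\frac12+\cdots+\frac1L.
\]
Let $f,g\in R[t]$ satisfy $f_0=du$ and $g_0=dv$ with $d\ne0$, and
\begin{equation}\label{eq:truncated}
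 f\in(g,t^M)R[1/v][t],\qquad g\in(f,t^M)R[1/u][t].
\end{equation}
For $0\leq N\leq M$, let
\[
 Z_N=\{(x,y)\in(R[t]/(t^N))^2: xf=yg\}.
\]
This is the kernel of a map $R^{2N}\to R^N$ of rank $N$. Since $R$
has global dimension two, $Z_N$ is a free $R$-module of rank $N$.
By \eqref{eq:truncated},
\begin{equation}\label{eq:charts}
\begin{aligned}
 Z_N[1/u]&=\bigl(R[1/u][t]/(t^N)\bigr)\cdot(g/f,\,1),\\
 Z_N[1/v]&=\bigl(R[1/v][t]/(t^N)\bigr)\cdot(1,\,f/g).
\end{aligned}
\end{equation}

We first find an order at which relations can almost be lifted.

\begin{lemma}\label{lem:lifting}
There are an integer $N$ with $r\leq N<M$ and an ideal
$\fc\supseteq(u,v)$ with
\[
 \ell(R/\fc)\leq re/H_L,
\]
such that for all $c\in\fc$ and $z\in Z_N$ there is $z'\in Z_{N+1}$
with $z'\equiv cz\pmod{t^r}$.
\end{lemma}

\begin{proof}
For $N<M$, define $\delta_N:Z_N\to R/(f_0,g_0)$ by lifting $(x,y)$ to
$R[t]^2$ and taking the coefficient of $t^N$ in $xf-yg$. Its kernel
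is the image of $Z_{N+1}$ under reduction. Let $K_N$ be the image of
$\delta_N$. It is generated by $N$ elements. Multiplication by $t$
maps $Z_{N-1}$ into $Z_N$, and $\delta_N(tz)=\delta_{N-1}(z)$. Hence
\[
 0=K_0\subseteq K_1\subseteq\cdots\subseteq K_{M-1}.
\]

By \eqref{eq:charts}, each $K_N$ is killed by powers of $u$ and of
$v$. If $d$ divides both $u^ja$ and $v^ja$, then $d$ divides $a$.
So all the $K_N$ lie in $dR/d(u,v)\cong R/(u,v)$. The lengths
$\varepsilon_j=\ell(K_{jr}/K_{(j-1)r})$, for $1\leq j\leq L$,
therefore have sum at most $e$. It follows that
$j\varepsilon_j\leq e/H_L$ for some $j$.

Put $N=jr$, and let $\fc$ be the annihilator of $K_N/K_{N-r}$. It
contains $(u,v)$. Since $R/\fc$ embeds in $(K_N/K_{N-r})^N$, its
length is at most $N\varepsilon_j\leq re/H_L$. Given $c\in\fc$ and
$z\in Z_N$, choose $z''\in Z_{N-r}$ with
$\delta_{N-r}(z'')=c\,\delta_N(z)$. Then $cz-t^rz''$ lies in the
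kernel of $\delta_N$, and we take for $z'$ a lift of it.
\end{proof}

The next lemma turns this lifting into a factorization. It is a form
of the Hilbert--Burch argument, with the variable rescaled.

\begin{lemma}\label{lem:minors}
Let $\fc$ be as in Lemma~\ref{lem:lifting}, and let $0\ne c\in\fc$.
There is $w\in R[t]/(t^r)$ that is a unit of $R[1/u][t]/(t^r)$ and is
associated to $f(ct)/g(ct)$ in $R[1/v][t]/(t^r)$.
\end{lemma}

\begin{proof}
Choose a basis $z_1,\ldots,z_N$ of $Z_N$ and a basis $(x_j,y_j)$,
$0\leq j\leq N$, of $Z_{N+1}$. Choose $z_i'\in Z_{N+1}$ with
$z_i'\equiv cz_i\pmod{t^r}$, and write
\[
 tz_i=\sum_j\alpha_{ij}(x_j,y_j),\qquad
 z_i'=\sum_j\beta_{ij}(x_j,y_j),\qquad\alpha_{ij},\beta_{ij}\in R.
\]
Then $\sum_j(c\alpha_{ij}-t\beta_{ij})y_j(t)\equiv0\pmod{t^r}$.
Replacing $t$ by $ct$ and cancelling $c$, we get
\begin{equation}\label{eq:pencil}
 \sum_j(\alpha_{ij}-t\beta_{ij})\,y_j(ct)\equiv0\pmod{t^r}
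 \qquad(1\leq i\leq N).
\end{equation}
Let $\Delta_0,\ldots,\Delta_N\in R[t]$ be the signed maximal minors
of the matrix $(\alpha_{ij}-t\beta_{ij})$.

The sequence $0\to Z_N\xrightarrow{\,t\,}Z_{N+1}\to Z_1$ is exact. By
\eqref{eq:charts}, it becomes a split short exact sequence when $u$
or $v$ is inverted. So the constant terms of the $\Delta_j$ generate
the unit ideal of $R[1/u]$ and of $R[1/v]$. Hence the $\Delta_j$
generate the unit ideal of $E$, where $E$ is either of the rings
$R[1/u][t]/(t^r)$ and $R[1/v][t]/(t^r)$.

In particular, some $\Delta_j$ is a unit of $\Frac(R)[t]/(t^r)$. By
\eqref{eq:pencil} and Cramer's rule, this ring contains an element
$w$ with $y_j(ct)=w\Delta_j$ for all $j$. For both choices of $E$, it
follows that $w\in E$ and that $wE$ is the ideal generated by the
$y_j(ct)$. As $R[1/u]\cap R[1/v]=R$, the coefficients of $w$ lie in
$R$. By \eqref{eq:charts}, the $y_j$ generate the unit ideal over
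$R[1/u]$, and the ideal $(f/g)$ over $R[1/v]$. Substituting $ct$ for
$t$ completes the proof.
\end{proof}

We can now prove the estimate. Write $e(I)$ for the Hilbert--Samuel
multiplicity of a proper ideal $I\subset R$ of finite colength. We
use Lech's inequality \cite[Theorem~3]{Lech}, which for a regular
local ring of dimension two reads $e(I)\leq2\ell(R/I)$.

\begin{lemma}\label{lem:estimate}
Suppose that $f/g$ is associated in $R[1/v][t]/(t^r)$ to
\[
 b=u+b_1t+\cdots+b_{n-1}t^{n-1}+\frac{s}{v^k}\,t^n,
 \qquad b_1,\ldots,b_{n-1},s\in R,
\]
and that the ideal $\fa=(u,v^k):s$ satisfies $\fa^q\subseteq(u,v)$.
Then
\[
 H_L\leq2n^2q^2(n+1).
\]
\end{lemma}

\begin{proof}
Let $0\ne c\in\fc$, and let $w$ be as in Lemma~\ref{lem:minors}. Then
$w=\lambda\,b(ct)$ for a unit $\lambda$ of $R[1/v][t]/(t^r)$. The
element $\lambda_0=w_0/u$ is a unit of both $R[1/u]$ and $R[1/v]$,
hence of $R$. For $0<j<n$, induction on $j$ gives $u\lambda_j\in R$,
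and so $\lambda_j\in R[1/u]\cap R[1/v]=R$. The coefficient of $t^n$
now gives
\[
 c^ns/v^k\in R+uR[1/v].
\]
Since $uR[1/v]\cap R=uR$, this means that $c^n\in\fa$.

Thus $c^{nq}\in(u,v)$ for every $c\in\fc$. So $\fc$ is proper, and
$\fc^{nq}$ is contained in the integral closure of $(u,v)$. The
multiplicity of $(u,v)$ is $e$, and therefore
\[
 e\leq e(\fc^{nq})=n^2q^2e(\fc)\leq2n^2q^2\ell(R/\fc)
 \leq2n^2q^2re/H_L.\qedhere
\]
\end{proof}

To apply the estimate, we must keep $q$ fixed while the Noetherian
ring varies. The following lemma describes the ideal $\fa$ by finitely
many equations. We write $\times$ for the cross product.

\begin{lemma}\label{lem:relations}
Let $(T,\fm)$ be a regular local UFD of dimension two, not
necessarily Noetherian. Let $u,v\in\fm$ be coprime, let $s\in T$, and
let $Z\subset T^3$ be the module of relations among $u,v,s$. Then $Z$
is free of rank two. Elements $z_1,z_2\in Z$ form a basis if and only
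if $z_1\times z_2$ is a unit multiple of $(u,v,s)$.
\end{lemma}

\begin{proof}
Primes of height one are principal, so $\fm$ is the radical of
$(u,v)$. The exact sequence
\[
 0\to T\to T[1/u]\oplus T[1/v]\to T[1/uv]\to H\to0
\]
defines a module $H$ of flat dimension at most two, which contains a
copy of $T/(u,v)$. A finitely generated ideal inside $\fm$ is
nilpotent modulo $(u,v)$, so it kills a nonzero element of $H$. Apply
this to the entries of the last matrix in a minimal finite free
resolution of $T/(u,v,s)$. If the resolution has length $j>0$, we get
$\Tor_j(T/(u,v,s),H)\ne0$. Hence $j\leq2$, and $Z$ is free of rank
two.

For $z_1,z_2\in Z$ we have $z_1\times z_2=\kappa\cdot(u,v,s)$, and
$\kappa\in T$ because $u,v$ are coprime. If $z_1,z_2$ is a basis, then
no prime element $p$ divides $\kappa$, since $Z_{(p)}$ is a direct
summand of $T_{(p)}^3$. So $\kappa$ is a unit. Passing from a basis
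to any other pair multiplies $\kappa$ by the determinant of the
transition matrix. This proves the criterion.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:main}]
We may assume that $A$ is not a field. By Lemmas~\ref{lem:ufd},
\ref{lem:variables} and~\ref{lem:normal}, it suffices to take $f,g$
as in \eqref{eq:pair} and to find the series $b$ of
Lemma~\ref{lem:normal}.

Begin with $b=vf/g$, and suppose that $b_1,\ldots,b_{n-1}\in A$.
Write $b_n=s/v^k$ with $s\in A$ and $k\geq1$. If $s=av^k+a'u$ with
$a,a'\in A$, then multiplication of $b$ by $1-(a'/v^k)t^n$ replaces
$b_n$ by $a$. The product of these corrections over all $n$ converges
to a unit of $A[1/v][[t]]$. So it is enough to prove that
$s\in(u,v^k)$ at each step.

Suppose that $s\notin(u,v^k)$. Let $P$ be a prime minimal over
$(u,v^k):s$, and put $T=A_P$. Then $u,v\in P$, and by hypothesis $T$
is regular of dimension two. By Lemma~\ref{lem:relations}, there are
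relations $z_1,z_2\in T^3$ among $u,v^k,s$ with
\begin{equation}\label{eq:cross}
 z_1\times z_2=(u,v^k,s).
\end{equation}
Their last coordinates $a_1,a_2$ generate the proper ideal
$(u,v^k):_Ts$. The maximal ideal of $T$ is the radical of $(u,v)$, so
for some $q\geq1$ we have
\begin{equation}\label{eq:nilpotent}
 (a_1,a_2)^q\subseteq(u,v).
\end{equation}
The harmonic series diverges, so we may choose $L$ with
$H_L>2n^2q^2(n+1)$. Put $r=n+1$ and $M=Lr+1$.

Write $T=\varinjlim R_i$ with $R_i$ Noetherian and regular. After
localizing, we may assume that the $R_i$ and the maps $R_i\to T$ are
local. Truncate $f,g$ modulo $t^M$ and $b$ modulo $t^r$. Once powers
of $u$ and $v$ are cleared, each of the following facts is expressed
by finitely many equations among finitely many elements of $T$:
\begin{enumerate}
\item $f_0=du$, $g_0=dv$, and \eqref{eq:truncated};
\item $b$ has the form in Lemma~\ref{lem:estimate}, and
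$bg\equiv\lambda f\pmod{t^r}$ for some $\lambda\in T[1/v][t]$ with
$\lambda_0=v$;
\item \eqref{eq:cross} and \eqref{eq:nilpotent}.
\end{enumerate}
For some $i$, these elements lift to $R_i$ in such a way that all the
equations hold. We keep the same names for the lifts.

In the UFD $R_i$, the elements $u,v$ are nonunits. They are coprime,
since a common nonunit factor would map to one in $T$. So a prime
minimal over $(u,v)$ has height two. Let $R$ be the localization of
$R_i$ at such a prime. Then $u,v$ is a system of parameters of $R$,
and $d\ne0$ in $R$. By \eqref{eq:cross} and
Lemma~\ref{lem:relations}, now applied to $R$, the vectors $z_1,z_2$
are a basis of the relations among $u,v^k,s$ over $R$. Therefore
\[
 (u,v^k):_Rs=(a_1,a_2)R.
\]
By \eqref{eq:nilpotent}, Lemma~\ref{lem:estimate} applies. It
contradicts the choice of $L$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
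Regularity passes to localizations, and a prime of a UFD that
contains two coprime elements has height at least two. This settles
the case of dimension at most two.

Let the UFD $A$ be a direct limit of Noetherian regular rings $A_i$
with flat transition maps. Then $A$ is flat over each $A_i$. A
finitely generated ideal of $A$ is extended from some $A_i$, together
with a finite projective resolution. So $A$ is regular.

Let $u,v\in A$ be coprime, and let $P$ be minimal over $(u,v):s$.
Lift $u,v,s$ to $A_i$ for all large $i$, and let $P_i$ be the
preimage of $P$. By flatness, $(u,v):_As$ is extended from
$(u,v):_{A_i}s$, and by going-down $P_i$ is minimal over the latter
ideal. Thus $P_i$ is an associated prime of $A_i/(u,v)$. The sequence
$u,v$ is regular in $A_P$, and hence in $(A_i)_{P_i}$ by faithful
flatness. So the regular local ring $(A_i)_{P_i}$ has depth two, and
therefore dimension two. The direct limit $A_P$ of these rings has
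dimension at most two. Hence $A$ is unmixed.
\end{proof}

\section{Proof of Theorem~\ref{thm:example}}
\label{sec:example}

We begin with an obstruction to unique factorization in $A[[t]]$,
which comes from the completion of $A$ along a prime element.

\begin{lemma}\label{lem:obstruction}
Let $A$ be a domain, let $u\in A$ be prime, and let $v\in A$ be a
nonunit modulo $u$. Put $\widehat A=\varprojlim A/u^NA$. Suppose that
some $\nu\in\widehat A\setminus u\widehat A$ is divisible by every
power of $v$. Then $f=u^2-uvt+t^3$ is irreducible but not prime in
$A[[t]]$.
\end{lemma}

\begin{proof}
Suppose that $f=gh$ with $g,h$ nonunits. We may assume that
$g_0=h_0=u$, and then $g_1+h_1=-v$. Over the domain $A/uA$ we have
$gh=t^3$. After exchanging the factors if necessary, this gives
$h_1\equiv0$ and $g_1h_2\equiv1$ modulo $u$. Then $v$ is a unit
modulo $u$, contrary to the hypothesis. So $f$ is irreducible.

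The ring $\widehat A$ is a domain, since it is $u$-adically separated
with associated graded ring a polynomial ring over $A/uA$. Let $D$ be
$A$ or $\widehat A$. As $f_0\ne0$, the ideal $fD[[t]]$ is $t$-adically
closed, so
\[
 D[[t]]/(f)=\varprojlim D[[t]]/(f,t^N).
\]
Since $u^{2N}\in(f,t^N)$, the right side is the same for both choices
of $D$. It is therefore enough to show that $f$ is not prime in
$\widehat A[[t]]$.

The equation $\theta=(1+t\theta^2)/v$ determines a series $\theta$
whose coefficients are polynomials in $1/v$ with integer
coefficients. It satisfies $\theta(v-t\theta)=1$, and hence
\[
 f=(u-t^2\theta)(u-vt+t^2\theta).
\]
By the hypothesis on $\nu$, both $\nu(u-t^2\theta)$ and
$\nu(u-vt+t^2\theta)$ lie in $\widehat A[[t]]$. Their product is
$\nu^2f$. Each has constant term $\nu u$, which is not divisible by
$u^2$. So $f$ divides neither of them.
\end{proof}

To verify regularity we use the following lemma. Results of this kind
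are known for finite conductor rings of weak dimension two (see
\cite{GlazFC}), and we include a short proof.

\begin{lemma}\label{lem:weak}
Let $T$ be a local UFD of weak global dimension at most two. Then the
kernel $Z$ of any linear map $T^a\to T$ is free of finite rank.
\end{lemma}

\begin{proof}
The module $Z$ is flat. Let $\rho$ be its rank, which we may assume
to be positive. Then $\bigwedge^\rho Z$ is flat of rank one. So it
embeds in $\bigwedge^\rho T^a$, with image $I\omega$, where the
coordinates of $\omega$ have no common factor and $I$ is a flat
ideal. For a prime element $p$, the module $Z_{(p)}$ is a direct
summand of $T_{(p)}^a$, so $I\not\subseteq pT$. Hence some finite
subset of $I$ has gcd one.

For nonzero $x,y\in I$, flatness gives
$xy\in xI\cap yI=(xT\cap yT)I$, so that $\gcd(x,y)\in I$. Therefore
$I=T$. As $T$ is local, some $z_1\wedge\cdots\wedge z_\rho$ with
$z_j\in Z$ generates $\bigwedge^\rho Z$. By Cramer's rule, the $z_j$
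form a basis of $Z$.
\end{proof}

Our ring is built from the tails of a power series, by the method
that Heinzer, Rotthaus and Wiegand \cite{HRW} used to construct
non-Noetherian UFDs of dimension three.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Choose $\sum_{i\geq1}c_iz^i\in k[[z]]$ transcendental over $k(z)$,
for example $\sum_{j\geq1}z^{j!}$. For $n\geq0$, put
\[
 \tau_n=\sum_{i>n}c_iu^iv^{i-n}\in k[[u,v]].
\]
These elements satisfy
\begin{equation}\label{eq:tails}
 \tau_n=v(\tau_{n+1}+c_{n+1}u^{n+1}).
\end{equation}
Since $u$ is transcendental over $k((uv))$, the elements $u,v,\tau_0$
are algebraically independent over $k$. By \eqref{eq:tails}, so are
$u,v,\tau_n$. The rings $A_n=k[u,v,\tau_n]_{(u,v,\tau_n)}$ thus form
an ascending chain of three-dimensional regular local subrings of
$k[[u,v]]$. Let $A$ be their union. It is local of dimension at most
three, and its maximal ideal is $(u,v)$ by \eqref{eq:tails}.

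Taking direct limits, we find
\[
 A/vA=k[u]_{(u)},\qquad
 A/uA=\bigcup_nk[v,\bar\tau_n]_{(v,\bar\tau_n)},
 \quad\bar\tau_n=v\bar\tau_{n+1},
\]
where $v,\bar\tau_0$ are algebraically independent. So $u$ and $v$
are prime elements, and $\tau_0\notin uA$. The quotient of $A$ by
$Q=(u,\tau_0,\tau_1,\ldots)$ is $k[v]_{(v)}$. The chain of primes
$0\subsetneq uA\subsetneq Q\subsetneq(u,v)$ shows that $\dim A=3$.

By \eqref{eq:tails}, the ring $A[1/v]$ is a localization of
$A_0[1/v]$. It is therefore a Noetherian regular UFD of dimension at
most two. Since $v$ is prime and $\bigcap_nv^nA=0$, Nagata's
criterion shows that $A$ is a UFD.

Modules over $A[1/v]$ have flat dimension at most two over $A$. The
same holds for modules over the discrete valuation ring $A/vA$, and
hence, by extensions and direct limits, for all $v$-power torsion
modules. For any $A$-module $X$, the kernel and cokernel of
$X\to X[1/v]$ are $v$-power torsion. It follows that $X$ has flat
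dimension at most two. The Koszul complex on $u,v$ gives
$\Tor_2^A(k,k)\ne0$, so the weak global dimension of $A$ is two. By
Lemma~\ref{lem:weak}, every finitely generated ideal has a finite
free resolution. Thus $A$ is regular.

Finally, let $\widehat A$ be the $u$-adic completion of $A$. The sum
$\sum_{i>n}c_iu^iv^{i-n}$ converges $u$-adically to an element
$\sigma_n\in u\widehat A$, and the $\sigma_n$ also satisfy
\eqref{eq:tails}. Hence
\[
 \nu=\tau_0-\sigma_0=v^n(\tau_n-\sigma_n)\qquad\text{for all }n.
\]
Since $\tau_0\notin uA$, we have $\nu\notin u\widehat A$.
Lemma~\ref{lem:obstruction} now shows that $u^2-uvt+t^3$ is
irreducible but not prime in $A[[t]]$.
\end{proof}

\subsection*{Declaration of AI use}
The results and the text of this paper were produced by an AI model.

\end{document}
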